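\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}_n}
\newcommand{\bary}{\mathrm{bar}_\gamma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\lin}{lin}

\begin{document}

\title[Gaussian correlation via the maximum principle]
{The non-symmetric Gaussian correlation inequality via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gaussian correlation inequality, Legendre transform, maximum principle}

\begin{abstract}
We give a short proof of the theorem of Nakamura and Tsuji that convex sets
with a common Gaussian barycenter satisfy the Gaussian correlation inequality,
and of their description of the case of equality. To each convex set we attach
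a Legendre transform that solves a parabolic equation with a subadditive
right-hand side. The inequality and its case of equality both follow from the
second derivative test at a minimum point. Apart from calculus and elementary
convexity, the only input is Pr\'ekopa's theorem. In particular, Royen's
theorem is not used, and it is recovered as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a random vector whose law is the standard Gaussian measure $\gamma$
on $\R^n$, and consider the events $\{X\in K_1\}$ and $\{X\in K_2\}$ given by
two convex sets of positive measure. These events are independent if the sets
constrain orthogonal components of $X$, and they are negatively correlated if
the sets are disjoint. Royen \cite{Roy} (see also \cite{LM}) proved that
symmetry about the origin rules out negative correlation:
\begin{equation}\label{e:GCI}
\gamma(K_1\cap K_2)\ge\gamma(K_1)\gamma(K_2).
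\end{equation}
Earlier, Khatri \cite{Kha} and \v{S}id\'ak \cite{Sid} had settled the case where
one set is a slab, Pitt \cite{Pitt} the planar case, and Harg\'e \cite{Har} the
case where one set is an ellipsoid. Milman \cite{Mil} found a second proof of
Royen's theorem, based on the inverse Brascamp--Lieb inequality for even
functions of Nakamura and Tsuji \cite{NT1}.

Two questions arise: (i) what can replace symmetry in \eqref{e:GCI}, and (ii)
when does equality hold? All convex sets in this note have nonempty interior.
Since the boundary of a convex set is a null set, \emph{we take them to be open}
without loss of generality. We write
\[
d\mu_K:=\frac{\mathbf 1_K\,d\gamma}{\gamma(K)},\qquad
\bary(K):=\int_{\R^n}x\,d\mu_K(x),
\]
and call $K$ centered if $\bary(K)=0$. Szarek and Werner \cite{SW} asked whether
a common barycenter is enough for \eqref{e:GCI}, and proved this when one set is
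a slab. Nakamura and Tsuji answered both questions as follows.

\begin{theorem}[{\cite[Theorem 1.1]{NT2}}]\label{t:GCI}
If $K_1,K_2\subset\R^n$ are convex and $\bary(K_1)=\bary(K_2)$, then
\eqref{e:GCI} holds.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{NT2}}]\label{t:Equality}
In the setting of Theorem \ref{t:GCI}, let $E:=\ker(\Cov(\mu_{K_1})-\id)$.
Equality holds in \eqref{e:GCI} if and only if the common barycenter is $0$ and
\begin{equation}\label{e:Split}
K_1=L_1\times E,\qquad K_2=E^\perp\times L_2
\end{equation}
for some convex sets $L_1\subset E^\perp$ and $L_2\subset E$.
\end{theorem}

Our purpose is to give a simpler proof of these theorems. The proof in
\cite{NT2} goes through a Gaussian saturation principle. An extremizer is found
by compactness in a regularized class, and is driven to a Gaussian by repeated
self-convolution and the central limit theorem. The regularization is then
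removed in three steps, and a second iteration handles a nonzero barycenter. The
case of equality also uses the splitting theorem of \cite{GKKO} for RCD spaces.
Each self-convolution step applies the inequality to even functions only, so the
argument can be shortened by quoting Royen's theorem, but it then rests on one
of the proofs in \cite{Roy,Mil} in addition to the iteration. More recently,
Milman, Nakamura, and Tsuji \cite{MNT1} proved the stronger inequality
$\gamma(K_1)\gamma(K_2)\le\gamma(K_1\cap K_2)\gamma(K_1+K_2)$ for centered sets
by means of a more general saturation principle, and Ammari \cite{Amm} passed
from centered sets to sets with a common barycenter by slicing in spaces of
growing dimension.

The proof below needs no extremizer, iteration or central limit theorem, and it
treats symmetric and non-symmetric sets at once. We work with the quantity
\[
\inf_{\theta\in\R^n}\int_K e^{\langle\theta,y\rangle}\,d\gamma(y),
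\]
which is at most $\gamma(K)$, with equality when $K$ is centered. We show that
it is supermultiplicative under intersections of \emph{arbitrary} convex sets.
Since this statement has no hypothesis on the position of the sets, we are free
to vary the center and the variance of the Gaussian, and to apply the second
derivative test in these $n+1$ variables.

The same statement yields the extension to several sets and several covariances.
Let $\gamma_\Sigma$ be the Gaussian measure with mean zero and covariance
$\Sigma$, and let $\lin(K):=\{v\in\R^n:K+\R v=K\}$, which is a linear subspace.

\begin{theorem}\label{t:General}
Let $m\ge2$, let $\Sigma_0,\dots,\Sigma_m$ be positive definite matrices with
$\Sigma_0\le\Sigma_i$ for all $i$, and let $K_1,\dots,K_m\subset\R^n$ be convex
with $\int_{K_i}x\,d\gamma_{\Sigma_i}=0$. Then
\begin{equation}\label{e:General}
\gamma_{\Sigma_0}\Big(\bigcap_{i=1}^mK_i\Big)\ge\prod_{i=1}^m\gamma_{\Sigma_i}(K_i).
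\end{equation}
With $V_i:=\lin(K_i)^\perp$, equality holds if and only if
\begin{equation}\label{e:GeneralEq}
\Sigma_iv=\Sigma_0v\quad\text{and}\quad\langle\Sigma_0v,w\rangle=0
\qquad\text{whenever } v\in V_i,\ w\in V_j,\ i\ne j.
\end{equation}
\end{theorem}

We make three remarks.
\begin{enumerate}
\item The inequality \eqref{e:General} is \cite[Theorem 1.5]{NT2}. Its case of
equality is posed there as a problem.
\item We bypass the saturation principle for general Brascamp--Lieb data
\cite[Theorem 2.4]{NT2}, and do not reprove it.
\item The one result that we quote is Pr\'ekopa's theorem \cite{Pre}: if
$f:\R^k\times\R^l\to[0,\infty)$ is log-concave, then so is
$x\mapsto\int f(x,y)\,dy$, provided these integrals are finite.
\end{enumerate}

Section \ref{s:Flow} states the supermultiplicativity in logarithmic form, and
Section \ref{s:Proof} proves it. Section \ref{s:Ineq} deduces the inequalities,
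and Section \ref{s:Equal} treats the cases of equality.

\section{A subadditive Legendre transform}\label{s:Flow}

Write $\gamma_t:=\gamma_{t\,\id}$. For a convex set $K$, $t>0$ and $x\in\R^n$,
define
\begin{equation}\label{e:Def}
u_K(t,x):=-\log\inf_{\theta\in\R^n}\int_{K-x}e^{\langle\theta,y\rangle}\,d\gamma_t(y).
\end{equation}
The substitutions $z=y+x$ and $\xi=\theta+x/t$ exhibit $u_K$ as a Legendre
transform minus a quadratic term:
\begin{equation}\label{e:Legendre}
u_K(t,x)=\sup_{\xi\in\R^n}\big(\langle\xi,x\rangle-\Lambda_K(t,\xi)\big)-\frac{|x|^2}{2t},
\qquad
\Lambda_K(t,\xi):=\log\int_Ke^{\langle\xi,z\rangle}\,d\gamma_t(z).
\end{equation}
All the results of the introduction come from the following statement.

\begin{theorem}\label{t:Subadd}
Let $K_1,\dots,K_m\subset\R^n$ be convex sets with
$K:=\bigcap_{i=1}^mK_i\ne\emptyset$. Then
\[
u_K\le\sum_{i=1}^mu_{K_i}\qquad\text{on }(0,\infty)\times K.
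\]
\end{theorem}

Let us explain the role of the infimum in \eqref{e:Def}. If we fixed $\theta=0$,
we would get $v=-\log\gamma_t(K-x)$, which solves
$\partial_tv=\frac12\Delta v-\frac12|\nabla v|^2$. Adding two such solutions
creates a cross term $\langle\nabla v_1,\nabla v_2\rangle$ of unknown sign.
Optimizing over $\theta$ removes the gradient from the equation. We will see that
\begin{equation}\label{e:PDE}
\partial_tu_K=F_t(\nabla^2u_K),
\end{equation}
where $\nabla$ acts on $x$ and, for a positive semidefinite matrix $A$,
\begin{equation}\label{e:F}
F_t(A):=\frac12\Tr\big[A(\id+tA)^{-1}\big]=\frac1{2t}\Tr\big[\id-(\id+tA)^{-1}\big].
\end{equation}
The function $F_t$ is monotone and subadditive, so a sum of convex solutions is a
supersolution, and the maximum principle applies.

The ingredients have a history of their own. In physics $u_K$ is called an
effective average action, and \eqref{e:PDE} is a finite-dimensional case of
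Wetterich's equation \cite{Wet}; see \cite{Zie} for a mathematical treatment.
Cordero-Erausquin, Gozlan, Nakamura, and Tsuji \cite{CGNT} used the evolution of
a Legendre transform under heat flow to prove the Blaschke--Santal\'o inequality.
In that circle of problems it is customary to replace symmetry by an optimization
over translations or linear tilts; see for instance \cite{CFL}. Proving a
geometric inequality for $\gamma$ by the maximum principle follows Borell's proof
of the Ehrhard inequality \cite{Bor}. The subadditivity of $F_t$ is an easy case
of Rotfel'd's trace inequality \cite{Rot}. Integrated in $t$, it gives
$\det(\id+A+B)\le\det(\id+A)\det(\id+B)$, which is the Gaussian case to which
\cite{NT2} reduces Theorem \ref{t:GCI}. What we have not found in the literature
is the observation that comparison for \eqref{e:PDE} proves the correlation
inequality.

\section{Proof of Theorem \ref{t:Subadd}}\label{s:Proof}

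\subsection{Preliminaries}
Let $B_\delta$ denote the open ball of radius $\delta>0$ about the origin.

\begin{lemma}\label{l:u}
Let $K\subset\R^n$ be a nonempty open convex set.
\begin{enumerate}
\item The function $u_K$ is nonnegative and lower semicontinuous on
$(0,\infty)\times\R^n$. If $x\notin K$, then $u_K(t,x)=\infty$. If
$x+B_\delta\subset K$, then $u_K(t,x)\le-\log\gamma_t(B_\delta)$.
\item For $x\in K$, the supremum in \eqref{e:Legendre} is attained at a unique
$\xi$, characterized by $\nabla_\xi\Lambda_K(t,\xi)=x$.
\item On $(0,\infty)\times K$, the function $u_K$ is smooth, satisfies
$\nabla^2u_K\ge0$, and solves \eqref{e:PDE}.
\end{enumerate}
\end{lemma}

\begin{proof}
We may differentiate under the integral sign, so $\Lambda_K$ is smooth. Its
gradient and Hessian in $\xi$ are the mean and the covariance of the probability
measure proportional to $\mathbf 1_K(z)e^{\langle\xi,z\rangle}d\gamma_t(z)$. In
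particular $\nabla_\xi^2\Lambda_K>0$.

(1) The choice $\theta=0$ gives $u_K\ge0$, and by \eqref{e:Legendre} $u_K$ is a
supremum of continuous functions. If $x\notin K$, there is $p$ with
$\langle p,y\rangle<0$ on $K-x$, and the integral in \eqref{e:Def} tends to $0$
along $\theta=sp$ as $s\to\infty$. If $x+B_\delta\subset K$, that integral is at
least
\begin{equation}\label{e:cosh}
\int_{B_\delta}\cosh\langle\theta,y\rangle\,d\gamma_t(y)\ge\gamma_t(B_\delta).
\end{equation}

(2) The left-hand side of \eqref{e:cosh} tends to infinity with $|\theta|$, so
the extremum is attained. The rest follows from the strict convexity of
$\Lambda_K$ in $\xi$.

(3) By the implicit function theorem, the maximizer $\xi=\xi(t,x)$ is smooth,
with Jacobian $C^{-1}$ in $x$, where $C:=\nabla_\xi^2\Lambda_K(t,\xi)$. When we
differentiate \eqref{e:Legendre}, the terms containing derivatives of $\xi$
cancel by (2). Hence $\nabla u_K=\xi-x/t$, and
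\begin{equation}\label{e:Hess}
\nabla^2u_K=C^{-1}-t^{-1}\id.
\end{equation}
The logarithm of the density of $\gamma_t$ has $t$-derivative
$\frac{|z|^2}{2t^2}-\frac n{2t}$, so in the same way
\[
\partial_tu_K=-(\partial_t\Lambda_K)(t,\xi)+\frac{|x|^2}{2t^2}
=\frac n{2t}-\frac{\Tr C+|x|^2}{2t^2}+\frac{|x|^2}{2t^2}
=\frac1{2t}\Tr\Big[\id-\frac Ct\Big].
\]
By Pr\'ekopa's theorem, $\Lambda_K(t,\xi)-\frac t2|\xi|^2=\log\gamma_t(K-t\xi)$
is concave in $\xi$. Thus $C\le t\,\id$, that is, $\nabla^2u_K\ge0$. Finally,
\eqref{e:Hess} says that $C/t=(\id+t\nabla^2u_K)^{-1}$, which gives \eqref{e:PDE}.
\end{proof}

The last assertion of the next lemma is needed only in Section \ref{s:Equal}.

\begin{lemma}\label{l:Matrix}
Let $t>0$ and let $A,A_1,\dots,A_m$ be positive semidefinite matrices with
$A\le S:=\sum_{i=1}^mA_i$. Then $F_t(A)\le\sum_{i=1}^mF_t(A_i)$. If equality
holds, then $A_iA_j=0$ for all $i\ne j$.
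\end{lemma}

\begin{proof}
Recall that inversion reverses the order of positive definite matrices, and that
$\Tr[PQ]\ge0$ for $P,Q\ge0$, with equality only if $PQ=0$. The two expressions in
\eqref{e:F} therefore give
\[
F_t(A)\le F_t(S)=\frac12\sum_{i=1}^m\Tr\big[A_i(\id+tS)^{-1}\big]
\le\frac12\sum_{i=1}^m\Tr\big[A_i(\id+tA_i)^{-1}\big],
\]
which is the inequality. If equality holds, then for each $i$,
\[
0=A_i\big[(\id+tA_i)^{-1}-(\id+tS)^{-1}\big]
=t(\id+tA_i)^{-1}A_i(S-A_i)(\id+tS)^{-1}.
\]
Hence $A_i(S-A_i)=0$. Taking the trace gives $\sum_{j\ne i}\Tr[A_iA_j]=0$, so
$A_iA_j=0$ for $j\ne i$.
\end{proof}

\subsection{The maximum principle}

\begin{proof}[Proof of Theorem \ref{t:Subadd}]
Fix $\varepsilon,\delta>0$ and put $L:=K+B_\delta$, so that $x+B_\delta\subset L$
for every $x$ in the closure $\overline K$. We claim that
\[
W(t,x):=\sum_{i=1}^mu_{K_i}(t,x)-u_L(t,x)+\varepsilon\big(|x|^2+2nt\big)
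\]
is nonnegative on $(0,\infty)\times\overline K$. By Lemma \ref{l:u}, $W$ is lower
semicontinuous there, it is smooth where $x\in K$, it equals $+\infty$ where
$x\in\partial K$, and
\[
W(t,x)\ge\log\gamma_t(B_\delta)+\varepsilon\big(|x|^2+2nt\big).
\]
The term $\log\gamma_t(B_\delta)$ tends to $0$ as $t\to0$ and is $O(\log t)$ as
$t\to\infty$. So for every $c>0$, the set $\{W\le-c\}$ is a compact subset of
$(0,\infty)\times K$.

Suppose that $W$ takes a negative value. Then it attains its minimum in the open
set $(0,\infty)\times K$. At a minimum point we have $\partial_tW=0$ and
$\nabla^2W\ge0$, and the latter reads
\[
\nabla^2u_L\le\sum_{i=1}^m\nabla^2u_{K_i}+2\varepsilon\,\id.
\]
All these matrices are positive semidefinite, and
$F_t(2\varepsilon\,\id)\le n\varepsilon$. Lemma \ref{l:Matrix} and \eqref{e:PDE}
now give
\[
\partial_tu_L\le\sum_{i=1}^m\partial_tu_{K_i}+n\varepsilon
\]
at this point. Thus $\partial_tW\ge n\varepsilon>0$, a contradiction. This proves
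the claim.

Letting $\varepsilon\to0$, we obtain for all $t>0$, $x\in K$ and $\theta\in\R^n$
that
\[
\int_{K+B_\delta-x}e^{\langle\theta,y\rangle}\,d\gamma_t(y)
\ge e^{-u_L(t,x)}\ge\exp\Big(-\sum_{i=1}^mu_{K_i}(t,x)\Big).
\]
As $\delta\downarrow0$, the sets $K+B_\delta$ decrease to $\overline K$, so the
left-hand side tends to the integral over $K-x$. Taking the infimum over $\theta$
finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:GCI} and of the inequality in Theorem
\ref{t:General}}\label{s:Ineq}

From now on $K:=\bigcap_{i=1}^mK_i$. By separation, the barycenter of a
probability measure on an open convex set lies in that set. So in both theorems
the common barycenter belongs to $K$, and Theorem \ref{t:Subadd} applies at that
point.

\subsection{Proof of Theorem \ref{t:GCI}}
We allow any number $m\ge2$ of convex sets with $\bary(K_i)=a$. Since
$\nabla_\xi\Lambda_{K_i}(1,0)=a$, the supremum in \eqref{e:Legendre} for
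$u_{K_i}(1,a)$ is attained at $\xi=0$. For $u_K(1,a)$, the choice $\xi=0$ gives a
lower bound. Hence
\begin{equation}\label{e:Chain}
-\log\gamma(K)-\frac{|a|^2}2\le u_K(1,a)\le\sum_{i=1}^mu_{K_i}(1,a)
=-\sum_{i=1}^m\log\gamma(K_i)-\frac{m|a|^2}2.
\end{equation}
In other words,
\begin{equation}\label{e:Gain}
\gamma\Big(\bigcap_{i=1}^mK_i\Big)\ge e^{\frac{m-1}2|a|^2}\prod_{i=1}^m\gamma(K_i),
\end{equation}
and the case $m=2$ implies \eqref{e:GCI}. \qed

\medskip
We claim no novelty for the exponential factor; see \cite{Amm} for correlation
inequalities with a barycentric correction and for their rigidity.

\subsection{Proof of \eqref{e:General}}
It remains to compare different covariances. This step is a variant of Anderson's
inequality; a related comparison for centered sets appears in \cite{MNT2}.

An invertible linear map $T$ replaces $K_i$, $\Sigma_i$, $V_i$ by $TK_i$,
$T\Sigma_iT^*$, $(T^*)^{-1}V_i$, and preserves all the conditions in Theorem
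\ref{t:General}. So we may assume that $\Sigma_0=\id$. Let $\xi_i$ be the
maximizer in \eqref{e:Legendre} for $u_{K_i}(1,0)$, and put
\[
h_i(w):=(2\pi)^{-\frac n2}\int_{K_i}e^{\langle\xi_i,z\rangle-\frac12|z-w|^2}\,dz,
\qquad w\in\R^n.
\]
This function is smooth and positive, and it is log-concave by Pr\'ekopa's
theorem. By Lemma \ref{l:u}(2),
$\nabla h_i(0)=\int_{K_i}ze^{\langle\xi_i,z\rangle}\,d\gamma(z)=0$, so
$h_i\le h_i(0)$. Let $Y_i$ be a possibly degenerate Gaussian vector with mean zero
and covariance $\Sigma_i-\id$. Using $e^s\ge1+s$ and
$\int_{K_i}z\,d\gamma_{\Sigma_i}=0$, we get
\begin{equation}\label{e:Anderson}
\gamma_{\Sigma_i}(K_i)\le\int_{K_i}e^{\langle\xi_i,z\rangle}\,d\gamma_{\Sigma_i}(z)
=\mathbb E\,h_i(Y_i)\le h_i(0)=e^{-u_{K_i}(1,0)}.
\end{equation}
Multiplying over $i$ and applying Theorem \ref{t:Subadd}, we conclude that
$\prod_i\gamma_{\Sigma_i}(K_i)\le e^{-u_K(1,0)}\le\gamma(K)$. \qed

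\section{Proof of Theorem \ref{t:Equality} and of the case of equality in Theorem
\ref{t:General}}\label{s:Equal}

The following lemma takes the place of the splitting theorem used in \cite{NT2}.
Its second part is proved by the classical device of counting sign changes; see
\cite{KN}.

\begin{lemma}\label{l:Cylinder}
Let $M\subset\R^n$ be a nonempty open convex set.
\begin{enumerate}
\item If one fixed ball meets $M-sv$ for every $s\in\R$, then $v\in\lin(M)$.
\item If $M$ is centered, then $\ker(\Cov(\mu_M)-\id)=\lin(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $M$ is the intersection of the half-spaces
$\{\langle p,\cdot\rangle<c\}$ that contain it. For each of them, the hypothesis
shows that $s\langle p,v\rangle$ is bounded above for $s\in\R$. Hence
$\langle p,v\rangle=0$.

(2) Let $|v|=1$. If $v\in\lin(M)$, then $\mu_M$ is the product of the standard
Gaussian measure on $\R v$ and a measure on $v^\perp$, so $\Cov(\mu_M)v=v$.

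Conversely, suppose that $\Cov(\mu_M)v=v$. Let $\gamma_\R$ and $\gamma_{v^\perp}$
be the standard Gaussian measures on $\R$ and $v^\perp$. Under $\mu_M$, the
variable $\langle v,\cdot\rangle$ has law $h\,d\gamma_\R$, where
\[
h(s):=\frac{\gamma_{v^\perp}\big((M-sv)\cap v^\perp\big)}{\gamma(M)}.
\]
This law has mean $0$ and variance $1$, so $\int q\,(h-1)\,d\gamma_\R=0$ for every
polynomial $q$ of degree at most two. By Pr\'ekopa's theorem $J:=\{h\ge1\}$ is an
interval, and it is nonempty since $\int h\,d\gamma_\R=1$. Let $\alpha\le\beta$ be
its endpoints, and take $q(s)=(s-\alpha)(\beta-s)$, where a factor is replaced by
$1$ if its endpoint is infinite. Then $q\,(h-1)\ge0$ on $\R$, so $h=1$ almost
everywhere, and hence $J=\R$. Thus every section $(M-sv)\cap v^\perp$ has measure
at least $\gamma(M)$. It therefore meets $B_R$, where $R$ is chosen so that
$\gamma_{v^\perp}(v^\perp\setminus B_R)<\gamma(M)$. Now (1) applies.
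\end{proof}

\begin{proposition}\label{p:Orth}
If $K_1,\dots,K_m$ are centered convex sets with $\gamma(K)=\prod_i\gamma(K_i)$,
then the subspaces $V_i=\lin(K_i)^\perp$ are pairwise orthogonal.
\end{proposition}

\begin{proof}
Equality holds throughout \eqref{e:Chain} with $a=0$. So the function
$\sum_iu_{K_i}-u_K$, which is smooth and nonnegative on the open set
$(0,\infty)\times K$, vanishes at $(1,0)$. At that point its Hessian in $x$ is
positive semidefinite and its $t$-derivative is zero. With
$A:=\nabla^2u_K(1,0)$ and $A_i:=\nabla^2u_{K_i}(1,0)$, this means by
\eqref{e:PDE} that
\[
A\le\sum_{i=1}^mA_i,\qquad F_1(A)=\sum_{i=1}^mF_1(A_i).
\]
Lemma \ref{l:Matrix} gives $A_iA_j=0$ for $i\ne j$, so the ranges of the $A_i$ are
pairwise orthogonal. Since $K_i$ is centered, its maximizer at $(1,0)$ is $\xi=0$,
and \eqref{e:Hess} gives $A_i=\Cov(\mu_{K_i})^{-1}-\id$. By Lemma
\ref{l:Cylinder}(2), the kernel of $A_i$ is $\lin(K_i)$, so its range is $V_i$.
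\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Equality}]
If \eqref{e:Split} holds, Fubini's theorem gives equality in \eqref{e:GCI}.
Conversely, suppose that equality holds. Then the common barycenter is $0$ by
\eqref{e:Gain}. Lemma \ref{l:Cylinder}(2) gives $E=\lin(K_1)$, and Proposition
\ref{p:Orth} gives $E^\perp\subset\lin(K_2)$. So \eqref{e:Split} holds with
$L_1=K_1\cap E^\perp$ and $L_2=K_2\cap E$.
\end{proof}

\begin{proof}[Proof of the case of equality in Theorem \ref{t:General}]
Again let $\Sigma_0=\id$. Whether a point lies in $K_i$ depends only on its
orthogonal projection onto $V_i$. If \eqref{e:GeneralEq} holds, this projection
has the same law under $\gamma_{\Sigma_i}$ as under $\gamma$, and the $m$
projections are independent under $\gamma$. This gives equality in
\eqref{e:General}.

Conversely, equality in \eqref{e:General} forces equality throughout
\eqref{e:Anderson} for each $i$. Equality in its first inequality gives
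$\xi_i=0$. Hence $K_i$ is centered, $h_i(w)=\gamma(K_i-w)$, and
$\gamma_{\Sigma_i}(K_i)=\gamma(K_i)$. By Proposition \ref{p:Orth}, the $V_i$ are
pairwise orthogonal. Equality in the second inequality and the continuity of $h_i$
give $\gamma(K_i-w)=\gamma(K_i)$ for all $w$ in the support of $Y_i$, which is the
range of $\Sigma_i-\id$. These sets $K_i-w$ have the same positive measure, so
they all meet one fixed ball. By Lemma \ref{l:Cylinder}(1), the range of
$\Sigma_i-\id$ lies in $\lin(K_i)$. Equivalently, $\Sigma_i-\id$ vanishes on
$V_i$, and \eqref{e:GeneralEq} follows.
\end{proof}

\end{document}
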